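# Screening and Energy Correlators of a Thermal Fireball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the connected energy-energy correlator (EEC) of an expanding thermal fireball in four-dimensional conformal field theory, through the transition from the light-ray operator product expansion to the hydrodynamic regime. No cutoff or freeze-out model is needed. A sum rule bounds every multipole of the EEC from above and below in terms of a static susceptibility, at any temperature. It implies that hydrodynamic fluctuations give a flat angular power spectrum, whose height is fixed by the temperature and the mean energy flux. For a screened plasma at high temperature, we show that the EEC is a sum over screening states of one explicit function of the angle $\chi$. This function has a $\chi^{-9}$ tail, in place of the $\chi^{-2}$ behavior suggested by hydrodynamics with a cutoff. We solve two examples. For free fields we obtain the EEC at all angles and temperatures. For strongly coupled $\mathcal N=4$ super Yang-Mills theory we find that it behaves as $N^2T^6/\chi$ at small angles.

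## I. Introduction

A hot droplet of matter is observed through what it sends to distant detectors. Relating this flux to the collective dynamics of the droplet is a basic task in heavy-ion physics, and it is also a well-posed question in quantum field theory. The natural operator is the energy flow,

$$
\mathcal E(\mathbf n)=\lim_{r\to\infty}r^2\int_0^\infty dx^0\,n^iT^{0i}(x^0,r\mathbf n), \tag{1}
$$

whose correlators were introduced in QCD [1] and are reviewed in [2]. In a conformal field theory (CFT), their small-angle behavior is governed by the light-ray operator product expansion (OPE) [3,4].

Many-body states have been studied more recently. The EEC of heavy states was considered in [5]. At large charge, superfluid phonons generate a connected term that grows as a power toward small angles [6], and further large-charge results in $\mathcal N=4$ super Yang-Mills theory (SYM) appear in [7]. Positivity of light-ray operators in thermal states was used in [8]. Applications to nuclear initial states and to soft hadrons are developed in [9].

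Barata, Kuzmin, Moult, Sadofyev and Silva [10] proposed a sequence of angular regimes for a thermal medium. In two models with a sharp momentum cutoff they found a connected term with an oscillating $\chi^{-2}$ profile, which they attributed to hydrodynamic modes. They noted its sensitivity to the cutoff, left the matching to the OPE open, and asked for solvable models of the transition. Goldberger and Tadić [11] then studied timelike detectors in Milne flow, within the effective theory of a perfect fluid. In a thermal state they found that the long-range phonon and vortex terms cancel, leaving exponentially decaying terms. Both treatments use a fluid description, which cannot reach the angles where the transition occurs.

In this work we carry out the matching for a conformal fireball of finite energy. We set its initial size to one, so that $T$ is its temperature in units of the inverse size. Let $\mathcal C(\chi)$ be the connected part of $\langle\mathcal E(\mathbf n_1)\mathcal E(\mathbf n_2)\rangle$, and let $\bar{\mathcal E}$ be the mean flux. Our main result is that, for $T\to\infty$ at fixed $T\chi$,

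$$
\mathcal C(\chi)\simeq\int_0^\pi dt\,\sin^8t\;F(\chi\sin t)
=T\sum_{n\in\mathbb Z}\int d\alpha_n(\mu)\,\mathcal B(\mu\chi). \tag{2}
$$

Here $F$ is a light-ray correlator of the same plasma at rest in flat space. The measure $\alpha_n$ describes its screening states at Matsubara frequency $\omega_n=2\pi nT$, and $\mathcal B$ is the theory-independent function in Eq. (22). The resulting regimes are as follows, with $\tau_3$ the leading twist at spin three.

| Range | Connected EEC | Controlled by |
|---|---|---|
| $T\chi\ll1$ | $\propto T^{\tau_3+3}\chi^{\tau_3-4}$ | light-ray OPE |
| $T\chi\sim1$ | Eq. (2) | screening spectrum |
| $T\chi\gg1$ | $\propto T^{-2}\chi^{-9}$ | ends of the light rays |
| multipoles $\ell\ll T$ | $5T\bar{\mathcal E}$ | thermodynamics |

Three points deserve emphasis.

- Hydrodynamics fixes the integral of the connected EEC, but gives no $\chi^{-2}$ term. A power tail is nevertheless present, because the two light rays meet at their ends. These regions were analyzed at large charge in [6], where they are subleading. In a thermal state they dominate for $T\chi\gg1$.
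- The transition is determined by Euclidean data. This part of our argument adapts Caron-Huot's method for light-front correlators [12], whose relation to screening masses was developed in [13]. A sum rule supplies the control over large Matsubara frequencies that the fireball problem requires.
- The transition can be followed explicitly. Section III solves free fields exactly and derives the small-angle law at strong coupling.

The general results of Sec. II rest on the light-ray algebra and on thermal screening. We state each assumption where it enters.

## II. The connected correlator in a thermal state

### A. The fireball and its detectors

We map Minkowski space into the cylinder $\mathbb R\times S^3$ by $x^0\pm r=\tan\frac{t\pm\theta}{2}$. The cylinder Hamiltonian is

$$
H=\tfrac12(P^0+\mathsf K^0),\qquad \mathsf K^0=\int_{x^0=0} d^3x\,r^2\,T^{00},
$$

and our state is $e^{-H/T}/Z$. At $x^0=0$ it describes a fluid at rest with local temperature $2T/(1+r^2)$, which then expands radially. This is the flow of [14], a spherical relative of Gubser flow.

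Future null infinity is the surface $\theta=\pi-t$, with retarded time $u=-\cot t$ and null generator $k=\partial_t-\partial_\theta$. The Weyl transformation turns the factor $r^2$ in Eq. (1) into $\sin^2t$, while $\partial_u=\sin^2t\;k$. Therefore

$$
\mathcal E(\mathbf n)=\int_0^\pi dt\,\sin^4t\;T_{kk}(t,\pi-t,\mathbf n), \tag{3}
$$

where $T_{kk}=k^ak^bT_{ab}$ is the cylinder stress tensor with its vacuum value subtracted. Its mean is the enthalpy density $w$, so $\bar{\mathcal E}=3\pi w/8=\langle H\rangle/4\pi$. At high temperature $w\propto T^4$.

Two points on rays separated by an angle $\chi$ lie at a distance $\Theta$ on $S^3$, with

$$
\sin^2\frac\Theta2=\sin^2\frac{t_{12}}2+\sin t_1\sin t_2\,\sin^2\frac\chi2,\qquad t_{12}=t_1-t_2. \tag{4}
$$

For $\chi>0$ we have $\Theta>|t_{12}|$ except at the ends of the rays. The two detectors are thus spacelike separated, and no sound wave travels between them.

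### B. A sum rule for the multipoles

Write $\mathcal E(f)=\int d\Omega\,f\mathcal E$ and $\mathcal C=\sum_\ell\frac{2\ell+1}{4\pi}C_\ell P_\ell(\cos\chi)$. Then $C_\ell=\langle A^2\rangle$, where $A=\mathcal E(Y)-\langle\mathcal E(Y)\rangle$ and $Y$ is a real normalized harmonic of degree $\ell$. In an eigenbasis of $H$ with Boltzmann weights $p_a$, define the positive measure

$$
d\sigma_\ell(\omega)=\sum_{a,b}|A_{ab}|^2\,\frac{p_a-p_b}{E_b-E_a}\,\delta(\omega-E_b+E_a)\,d\omega. \tag{5}
$$

The ratio is read as $p_a/T$ when $E_a=E_b$. Inserting complete sets of states gives

$$
C_\ell=\int d\sigma_\ell\,\frac\omega2\coth\frac{\omega}{2T}=T\sum_ng_{n\ell},\qquad
g_{n\ell}\equiv\int_0^{1/T}\!d\tau\,e^{i\omega_n\tau}\langle A(-i\tau)A\rangle=\int\frac{\omega^2\,d\sigma_\ell}{\omega^2+\omega_n^2}, \tag{6}
$$

with $g_{0\ell}=\int d\sigma_\ell$. It also gives $\int\omega^2d\sigma_\ell=\langle[A,[H,A]]\rangle$.

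Our first assumption is the light-ray algebra of [15], derived there from causality, unitarity, Ward identities and a closure hypothesis. On a light sheet, let $\mathcal K=\int du\,uT_{uu}$ and $\mathcal N_B=\int du\,T_{uB}$, with $B$ transverse. The algebra states that energy flow operators commute, and that $[\mathcal K,\mathcal E]$ and $[\mathcal N_B,\mathcal E]$ are contact terms linear in $\mathcal E$, with zero and one transverse derivative respectively.

The momentum $P^0$ commutes with $\mathcal E(f)$. The generator $\mathsf K^0$ moves the ray off the light sheet, and stress-tensor conservation trades the normal derivative for the divergence of $\mathcal N_B$. Hence $[H,\mathcal E(f)]$ is a combination of these light-ray operators smeared with $f$ and $\nabla f$. The double commutator is then a local quadratic form in $f$ with at most two derivatives. By rotation invariance, its expectation value for $f=Y$ is linear in $\ell(\ell+1)$.

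The two coefficients are fixed at $\ell=0,1$, where $\mathcal E(1)=P^0$ and $\mathcal E(n^i)=P^i$. The conformal algebra gives, with no sum over $i$,

$$
[P^0,[H,P^0]]=[P^i,[H,P^i]]=P^0. \tag{7}
$$

The second moment therefore equals $\bar{\mathcal E}$ at $\ell=0$ and $3\bar{\mathcal E}$ at $\ell=1$. For all $\ell$,

$$
\int\omega^2\,d\sigma_\ell(\omega)=(\ell^2+\ell+1)\,\bar{\mathcal E}. \tag{8}
$$

This is the analogue for energy flow of the $f$-sum rule of many-body physics. With Eq. (6) it yields

$$
0\le g_{n\ell}\le\frac{(\ell^2+\ell+1)\,\bar{\mathcal E}}{\omega_n^2},\qquad n\neq0. \tag{9}
$$

Summing over $n$, as in the standard inequalities of [16], we obtain

$$
T g_{0\ell}\;\le\;C_\ell\;\le\;T g_{0\ell}+\frac{(\ell^2+\ell+1)\,\bar{\mathcal E}}{12\,T}. \tag{10}
$$

No expansion in temperature, coupling or gradients has been made.

The monopole is known exactly. The operator $P^0-H$ oscillates with frequency $\pm1$, so it carries the whole of Eq. (8) at $\ell=0$. Adding the variance of $H$ gives

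$$
C_0=T^2\,\partial_T\bar{\mathcal E}+\frac{\bar{\mathcal E}}2\coth\frac1{2T}\;\simeq\;5T\bar{\mathcal E}\qquad(T\gg1). \tag{11}
$$

### C. Euclidean representation and the hydrodynamic regime

Let $G(t)$ be the connected correlator of two stress tensors at fixed spatial points, a distance $\Theta$ apart. By the KMS condition, $G(t-i\tau)$ is analytic for $0<\tau<1/T$, and its two boundary values are the two operator orderings. These agree for $|t|<\Theta$ by causality. In that strip $G$ is therefore analytic and periodic, and

$$
G(t-i\tau)=T\sum_n e^{\omega_n(t-i\tau)}\,G_n, \tag{12}
$$

where $G_n$ are the Matsubara components of the Euclidean correlator.

By Eq. (4), this applies along the whole of both rays. The function $g_n(\chi)$ with multipoles $g_{n\ell}$ is thus, for $\chi>0$,

$$
g_n(\chi)=\int_0^\pi dt_1\,dt_2\,\sin^4t_1\,\sin^4t_2\;e^{\omega_nt_{12}}\,G_n, \tag{13}
$$

with the two stress tensors contracted with their respective null generators.

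Our second assumption is that the plasma is screened. Set $\hat r=T\Theta$. For each fixed $n$, we assume that $T^{-7}G_n$ tends to its flat-space value as $T\to\infty$ at fixed $\hat r$, and that

$$
|G_n|\le c_n\,T^7\,(1+\hat r^{-7})\,e^{-m_n\hat r},\qquad m_n>2\pi|n|, \tag{14}
$$

with $c_n$ and $m_n$ independent of $T$. The power $\hat r^{-7}$ is the short-distance singularity of $G_n$. The spectrum condition on the thermal circle already requires screening energies of at least $|\omega_n|$, so the strict inequality only excludes massless screening states. We need no uniformity in $n$. As usual, we take screening to include a derivative expansion for the static partition function [17].

At $n=0$ the exponential in Eq. (13) is absent. Up to terms supported at $\chi=0$, the coefficient $g_{0\ell}$ is the equilibrium response to a stationary metric perturbation proportional to $\sin^2\theta\;Y\,k_ak_b$. Both this response and the terms at $\chi=0$ are local in angle, with an expansion in even powers of $\nabla/T$. The leading term is proportional to $\int Y^2$ and so does not depend on $\ell$. Equation (11) fixes its value, and Eq. (10) bounds all remaining contributions. We conclude that

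$$
C_\ell=5T\bar{\mathcal E}\left[1+O\!\left(\frac{(\ell+1)^2}{T^2}\right)\right],\qquad \ell\ll T. \tag{15}
$$

At hydrodynamic resolution the connected EEC is therefore a contact term, $5T\bar{\mathcal E}\,\delta^2(\mathbf n_1-\mathbf n_2)$. Viscosity and other dissipative effects can enter only through the gap between the two sides of Eq. (10). A smooth $\chi^{-2}$ term of comparable weight would give a logarithm of $\ell$, and is excluded.

Equation (12) also applies to the static model of [10], without any use of conformal symmetry. There the detectors operate for a time $t_{\max}$ at a separation $2R\sin(\chi/2)$. Once this separation exceeds $t_{\max}$, all pairs of points are spacelike, and the correlator of a screened plasma decays exponentially with the separation. The term $\cos(TR\chi)/\chi^2$ found there is the boundary term of the momentum integral at its cutoff.

### D. The transition region

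We now take $T\to\infty$ at fixed $\xi=T\chi>0$. In Eq. (13), put $t_1=t$ and $t_{12}=s$, and hold $Ts$ fixed. By Eq. (4) the rays become parallel, at a transverse distance $b=\chi\sin t$.

To justify taking the limit inside the integral, note that Eq. (4) implies

$$
\hat r\ge T|s|,\qquad \sin t_1\sin t_2\le\left(\frac{\pi\hat r}{2\xi}\right)^2.
$$

With $\delta_n=m_n-2\pi|n|>0$, the integrand divided by $T^7$ is bounded by a constant times $\xi^{-8}(\hat r+\hat r^8)e^{-\delta_n\hat r}$. This in turn is at most a constant times $\xi^{-8}e^{-\delta_nT|s|/2}$. Dominated convergence gives

$$
g_n(\chi)\simeq\int_0^\pi dt\,\sin^8t\,F_n(\chi\sin t),\qquad
F_n(b)=\int_{-\infty}^{\infty}ds\,e^{\omega_ns}\,G_n^{\rm flat}(s\hat{\mathbf z}+\mathbf b). \tag{16}
$$

It remains to control the sum over $n$. Large $n$ probes the neighborhood of the light cone, where screening alone gives no useful bound, so we use the sum rule. Take a smooth test function $\varphi(T\chi)$ with compact support away from zero. Integrating by parts with the Laplacian bounds its Legendre coefficients by a constant times $T^{-2}(1+\ell/T)^{-j}$, for every $j$. Equation (9) then gives

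$$
T^{-4}\left|\int d\Omega\;\varphi(T\chi)\,g_n(\chi)\right|\le\frac{\rm const}{n^2}, \tag{17}
$$

uniformly in $T$. The limit therefore commutes with the sum. As distributions in $\xi>0$, we obtain the first form of Eq. (2), with

$$
F(b)=T\sum_nF_n(b)=\int_{-\infty}^\infty ds\,\langle T_{kk}(sk+\mathbf b)\,T_{kk}(0)\rangle_{\rm conn},\qquad k=(1,\hat{\mathbf z}). \tag{18}
$$

The transverse Fourier transform of $F$ is a structure factor on the light front,

$$
S(q)=\int d\sigma_q\,\frac\omega2\coth\frac\omega{2T},\qquad
d\sigma_q=\frac{\rho(\omega,q)}{\pi\omega}\,d\omega, \tag{19}
$$

where $\rho=-\mathrm{Im}\,G^R_{kk,kk}$ at $q_z=\omega$ and $|\mathbf q_\perp|=q$. It obeys

$$
\int\omega^2d\sigma_q=wq^2,\qquad S(0)=6Tw. \tag{20}
$$

The first identity is the argument of Sec. II B on a null plane. It also justifies placing the sum over $n$ inside the $t$ integral, since the $n$th term, paired with $\varphi$, is bounded by a constant times $\sin^4t/n^2$.

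For the second identity, the integral of $T_{kk}$ over the null plane is $P^0-P^z$. In the state $e^{-\beta^0P^0+\beta^zP^z}$, one has $\langle T_{kk}\rangle\propto(\beta^0-\beta^z)^2/|\beta|^6$. Applying $-\partial_{\beta^0}-\partial_{\beta^z}$ at $\beta^z=0$ gives $6Tw$.

This provides a check. The total weight of Eq. (2), including any contact term, is $6Tw\int_0^\pi\sin^6t\,dt=5T\bar{\mathcal E}$. It agrees with Eq. (11), which was found independently.

Next, quantize the flat Euclidean theory along a spatial direction. A screening state of energy $M$ in sector $n$ contributes to $G_n^{\rm flat}$ a polynomial in derivatives acting on $e^{-Mr}/4\pi r$. The substitution $s=b\sinh y$ gives

$$
\int ds\,e^{\omega_ns}\,\frac{e^{-M\sqrt{s^2+b^2}}}{4\pi\sqrt{s^2+b^2}}=\frac{K_0(\mu b)}{2\pi},\qquad \mu^2=M^2-\omega_n^2.
$$

Since $k$ has no transverse component, the polynomial depends only on $\partial_z$ and $\partial_\perp^2$. Under the integral these become $-\omega_n$ and $\mu^2$. Absorbing the resulting number in the spectral weight, we have

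$$
F_n(b)=\frac1{2\pi}\int d\alpha_n(\mu)\,K_0(\mu b). \tag{21}
$$

The weights $\alpha_n$ need not be positive.

Graf's addition theorem gives $\int_0^\pi dt\,\cos(2jt)K_0(x\sin t)=\pi I_j(x/2)K_j(x/2)$. Expanding $\sin^8t$ in cosines, we find the second form of Eq. (2), with

$$
\mathcal B(x)=\frac{1}{256}\Big[35I_0K_0-56I_1K_1+28I_2K_2-8I_3K_3+I_4K_4\Big]\!\left(\frac x2\right). \tag{22}
$$

### E. Small and large angles

At small angles, the transform in Eq. (2) preserves powers. If $F\simeq a\,T^{\tau_3+3}b^{\tau_3-4}$ as $b\to0$, then

$$
\mathcal C(\chi)\simeq a\,\frac{\sqrt\pi\,\Gamma\!\left(\frac{\tau_3+5}2\right)}{\Gamma\!\left(\frac{\tau_3}2+3\right)}\;T^{\tau_3+3}\chi^{\tau_3-4}. \tag{23}
$$

This is the form required by the light-ray OPE [3,4]. Its coefficient in the fireball is thus fixed by the plasma at rest.

At large angles we change variables to $b=\chi\sin t$:

$$
\mathcal C(\chi)\simeq\frac2{\chi^9}\int_0^\chi\frac{b^8F(b)\,db}{\sqrt{1-b^2/\chi^2}}. \tag{24}
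$$

Here we make one further assumption, that the full sum decays as $F=O(b^{-9-\epsilon})$ for some $\epsilon>0$. A uniform gap in $\mu$, with an absolutely convergent spectral sum, is more than enough. The range $b>\chi/2$ then contributes $O(\chi^{-\epsilon})$ to the integral, and dominated convergence applies to the rest. For $T\chi\gg1$,

$$
\mathcal C(\chi)\simeq\frac{2}{\chi^9}\int_0^\infty db\,b^8F(b)
=\frac{11025}{2\chi^9}\;T\sum_n\int\frac{d\alpha_n(\mu)}{\mu^9}. \tag{25}
$$

The second expression holds when the sum converges absolutely, and uses $\int_0^\infty x^8K_0(x)\,dx=2^7\,\Gamma(9/2)^2$. The tail comes from $\sin t\sim1/(T\chi)$, where the rays are within a thermal length of each other. Its exponent reflects the weight $\sin^4t$ carried by each detector.

The coefficient in Eq. (25) could vanish by accident, but a power tail cannot be avoided. Suppose that $F$ decays exponentially. Expanding the square root in Eq. (24) gives terms $\chi^{-9-2j}$ with coefficients proportional to $\int b^{8+2j}F\,db$. If all of them vanish, so does every Taylor coefficient of the Fourier transform of the even function $b^8F(|b|)$. That transform is analytic in a strip, so $F$ must vanish for all $b>0$.

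Finally, at $T\chi\sim1$ the connected term is of order $wT^3$, while the disconnected term is of order $w^2$. Their ratio falls as $1/T$. In a large fireball the connected term can dominate only deep inside the OPE region.

## III. Solvable fireballs

### A. Free fields

Consider one massless helicity state $h$, with $\zeta=1$ for bosons and $\zeta=-1$ for fermions. The contributions of different states add. Free theories have massless screening states and violate Eq. (14), so they test Eq. (2) independently of its derivation.

Write the momentum as $p^\mu=\eta^\dagger\sigma^\mu\eta$ with $\eta\in\mathbb C^2$. On one-particle states, $H=\frac12|\eta|^2-\frac18\nabla_\eta^2$ is a four-dimensional oscillator, and the helicity is fixed by the charge under a phase rotation of $\eta$ [18]. The detector $\mathcal E(f)$ multiplies by $pf(\mathbf n)$, where $p=|\eta|^2$. Its double commutator with $H$ is

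$$
\tfrac14|\nabla_\eta(pf)|^2=p\,(f^2+|\nabla f|^2),
$$

which confirms Eq. (8).

Let $s_j=\sinh(j/2T)$ and $\gamma_j=\coth(j/2T)$. Mehler's kernel for $e^{-jH/T}$ is

$$
\frac1{\pi^2s_j^2}\exp\!\left[-\gamma_j(p+p')+\frac{2\,\mathrm{Re}\,\eta^\dagger\eta'}{s_j}\right].
$$

We have $|\eta^\dagger\eta'|=\sqrt{pp'}\cos(\chi/2)$ and $d^4\eta=\frac18p\,dp\,d\Omega\,d\phi$, where $\phi$ is the overall phase. Integrating over $\phi$ projects on helicity $h$. With respect to the measure $p\,dp\,d\Omega$, the kernel becomes

$$
\mathcal G_j=\frac{e^{-\gamma_j(p+p')}}{4\pi s_j^2}\,I_{2|h|}\!\left(2a_j\sqrt{pp'}\right),\qquad a_j=\frac{\cos(\chi/2)}{s_j}, \tag{26}
$$

up to a phase that does not depend on $j$. The occupation matrix is $\sum_{j\ge1}\zeta^{j+1}\mathcal G_j$. Apart from a shot-noise term at $\chi=0$, Wick's theorem gives the Hanbury Brown–Twiss correlation

$$
\mathcal C(\chi)=\zeta\int_0^\infty dp\,dp'\,(pp')^2\Big(\sum_{j\ge1}\zeta^{j+1}\mathcal G_j\Big)^2. \tag{27}
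$$

Weber's integral in $p$, followed by a Laplace transform in $p'$, gives

$$
\int_0^\infty dp\,dp'\,e^{-\gamma p-\gamma'p'}I_\nu(2a\sqrt{pp'})\,I_\nu(2a'\sqrt{pp'})=\frac1D\left(\frac{2aa'}{V+D}\right)^{\nu}.
$$

Here $V=X-a^2-a'^2$, $D=\sqrt{V^2-4a^2a'^2}$ and $X=\gamma\gamma'$. The factor $(pp')^2$ is produced by $\partial_\gamma^2\partial_{\gamma'}^2=\partial_X^2X^2\partial_X^2$. Hence, at every $T$ and every $\chi>0$,

$$
\mathcal C(\chi)=\frac{\zeta}{16\pi^2}\sum_{j,j'\ge1}\frac{\zeta^{j+j'}}{s_j^2s_{j'}^2}\;
\partial_X^2X^2\partial_X^2\left[\frac1D\left(\frac{2a_ja_{j'}}{V+D}\right)^{2|h|}\right]_{X=(\gamma_j+\gamma_{j'})^2}, \tag{28}
$$

with $a=a_j$ and $a'=a_{j'}$ in $V$ and $D$.

In the scaling limit $s_j\simeq j/2T$, and

$$
\mathcal G_j\simeq\frac{1}{4\pi s_j^2}\sqrt{\frac{s_j}{4\pi p}}\;
\exp\!\left[-\frac{(p-p')^2}{4ps_j}-ps_j-\frac{p\chi^2}{4s_j}\right].
$$

The limit can be taken term by term. Indeed, $I_\nu(z)\le e^z/\sqrt z$ bounds the term with $j\ge j'$ by a constant times $T^7/(j^6j')$. The remaining integrals are elementary:

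$$
\mathcal C(\chi)\simeq\zeta\,\frac{105\,T^7}{4\pi^2}\sum_{j,j'\ge1}\frac{\zeta^{j+j'}}{jj'(j+j')^5}\left(1+\frac{T^2\chi^2}{jj'}\right)^{-9/2}. \tag{29}
$$

We can also compute $F$ directly on the light front. Let $p$ now denote $p^0-p^z$, so that the energy is $(p^2+p_\perp^2)/2p$. The transverse Fourier transform of the Bose or Fermi distribution is

$$
W(p,b)=\frac{p}{2\pi}\sum_{j\ge1}\zeta^{j+1}\,\frac Tj\,e^{-jp/2T-pTb^2/2j}.
$$

Wick's theorem gives

$$
F(b)=\zeta\int_0^\infty\frac{dp}{2\pi}\,p^2W^2
=\zeta\,\frac{96\,T^7}{\pi^3}\sum_{j,j'\ge1}\frac{\zeta^{j+j'}}{jj'(j+j')^5}\left(1+\frac{T^2b^2}{jj'}\right)^{-5}. \tag{30}
$$

Since $\int_0^\pi dt\,\sin^8t\,(1+y\sin^2t)^{-5}=\frac{35\pi}{128}(1+y)^{-9/2}$, inserting Eq. (30) in Eq. (2) reproduces Eq. (29) exactly.

For fermions, smoothness of the Fermi distribution makes $W/p$ a rapidly decreasing function of $\sqrt p\,b$ and of $p$. Thus $F=O(b^{-10})$, and Eq. (25) applies. To evaluate it, we integrate over $b$ at fixed $p$, write $(j+j')^{-9/2}$ as a Laplace integral, and sum over $j$ and $j'$. This gives

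$$
\mathcal C(\chi)\simeq-\frac{35}{32\pi^2\,T^2\chi^9}\int_0^\infty dx\,x^4\left[\mathrm{Li}_{-7/2}(-e^{-x})\right]^2,\qquad T\chi\gg1. \tag{31}
$$

The coefficient is manifestly nonzero. For free bosons the static mode is unscreened and $F$ falls only as $b^{-5}$. The terms $j\sim j'\sim T\chi$ in Eq. (29) then give a $\chi^{-5}$ tail.

### B. Strong coupling

Free fields have no hydrodynamic regime. We therefore turn to $SU(N)$ $\mathcal N=4$ SYM, taking $N$ and the 't Hooft coupling to infinity first. The fireball is then dual to a large AdS black hole, and $w=\pi^2N^2T^4/2$.

The retarded correlator of the plasma splits into sound, shear and tensor channels, which we label by their helicity $\nu=0,1,2$. Each channel function $G_\nu$ is determined by an ordinary differential equation [19], stated in the Appendix. At $q_z=\omega$, contracting the three projectors with $k$ gives

$$
\rho=-\frac{q^4}{(q^2+\omega^2)^2}\,\mathrm{Im}\left[\tfrac32G_0-2G_1+\tfrac12G_2\right]. \tag{32}
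$$

Equations (2), (19) and (32) specify the whole transition. Its small-angle end can be found analytically.

Set $\hat q=q/2\pi T\gg1$. The relevant frequencies are $\omega=2\pi T\hat q^3\sqrt\lambda$ with $\lambda$ fixed. This near-light-cone scaling is known from deep inelastic scattering at strong coupling [20], and the corresponding stress-tensor OPE was studied in [21]. With the radial coordinate rescaled as $x=\hat q^2\mathfrak u$, the three equations become

$$
\left(\frac{Z_\nu'}{xU_\nu}\right)'=\frac{1-\lambda x^2}{x^2U_\nu}\,Z_\nu,\qquad
U_0=\left(1-\tfrac13\lambda x^2\right)^2,\quad U_1=1-\lambda x^2,\quad U_2=1. \tag{33}
$$

If $Z_\nu(0)=1$ and $B_\nu(\lambda)$ is the coefficient of $x^2$, then $G_\nu=-2w\hat q^4B_\nu$ up to real terms.

Direct substitution shows that Eq. (33) is solved by

$$
Z_0=x\left(1-\tfrac13\lambda x^2\right)\phi_0-x\phi_0',\qquad
Z_1=\sqrt x\left(\tfrac12\phi_1-x\phi_1'\right),\qquad
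Z_2=x\phi_2, \tag{34}
$$

where

$$
\mathcal D_\nu\phi_\nu=\lambda x^2\phi_\nu,\qquad \mathcal D_\nu=-\partial_x\,x\,\partial_x+\frac{\nu^2}{4x}+1.
$$

These are the analogues in this limit of the master fields of [22].

At $\lambda=0$ the normalized solution is $\phi^{(0)}_\nu=2K_\nu(2\sqrt x)$. Define $\mathcal L_\nu=\mathcal D_\nu^{-1}x^2$, with regular behavior $x^{\nu/2}$ at the origin. It is a positive self-adjoint operator for the inner product $(\phi,\psi)=\int_0^\infty x^2\phi\psi\,dx$. The infalling solution is $\phi_\nu=(1-\lambda\mathcal L_\nu)^{-1}\phi^{(0)}_\nu$ at $\lambda+i0$.

Write $\phi_\nu-\phi^{(0)}_\nu\simeq\beta_\nu x^{\nu/2}$ near $x=0$. Equation (34) shifts $B_\nu$ by $\beta_0/2$, $-\beta_1/2$ and $\beta_2$ in the three channels. Green's identity gives $\lambda(\phi^{(0)}_\nu,\phi_\nu)=\beta_0$, $\beta_1$ and $2\beta_2$, respectively. Together,

$$
B_\nu(\lambda)-B_\nu(0)=(-1)^\nu\,\frac\lambda2\left(\phi^{(0)}_\nu,\,(1-\lambda\mathcal L_\nu)^{-1}\phi^{(0)}_\nu\right). \tag{35}
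$$

The factor $(-1)^\nu$ cancels the relative signs in Eq. (32). We are led to the moments of a positive measure,

$$
\mathcal M_j=\frac12\sum_{\nu}\kappa_\nu\left(\phi^{(0)}_\nu,\,\mathcal L_\nu^{\,j-1}\phi^{(0)}_\nu\right),\qquad
(\kappa_0,\kappa_1,\kappa_2)=\left(\tfrac32,2,\tfrac12\right). \tag{36}
$$

The prefactor in Eq. (32) tends to $\hat q^{-8}\lambda^{-2}$. Taking the imaginary part of Eq. (35) with the spectral theorem, we find

$$
\int|\omega|^r\,d\sigma_q\simeq2w\,(2\pi T)^r\,\hat q^{\,3r-4}\,\mathcal M_{2-r/2},\qquad r=0,1,2. \tag{37}
$$

Frequencies below the scaling region do not contribute, since they must tunnel through a barrier with exponent proportional to $\lambda^{-1/4}$.

The integer moments are evaluated in the Appendix:

$$
\mathcal M_1=\tfrac12,\qquad \mathcal M_2=2,\qquad \mathcal M_3=\tfrac{304}3. \tag{38}
$$

The first value turns Eq. (37) at $r=2$ into $wq^2$, exactly as required by Eq. (20). This checks the sum rule and the normalization. It also shows that the scaling region saturates the sum rule, so that higher frequencies do not affect the lower moments.

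Since $0\le\frac\omega2\coth\frac{\omega}{2T}-\frac{|\omega|}2\le T$, the structure factor is half the $r=1$ moment, up to a correction of order $q^{-4}$. Thus

$$
S(q)\simeq\frac{(2\pi T)^2w\,\mathcal M_{3/2}}{q},\qquad F(b)\simeq\frac{\pi^3N^2T^6\,\mathcal M_{3/2}}{b}.
$$

Equation (23) now gives

$$
\mathcal C(\chi)\simeq\frac{32\pi^3}{35}\,\mathcal M_{3/2}\,\frac{N^2T^6}{\chi},\qquad T\chi\ll1,\qquad
\sqrt{\tfrac3{38}}\le\mathcal M_{3/2}\le1. \tag{39}
$$

The bounds are Hölder's inequalities $\mathcal M_{3/2}^2\le\mathcal M_1\mathcal M_2$ and $\mathcal M_2^3\le\mathcal M_{3/2}^2\mathcal M_3$.

The exponent has an OPE interpretation. The integer moments $\mathcal M_j$ are the Taylor coefficients in $\lambda\propto T^4$, and so describe products of $j$ stress tensors with spin and twist $2j$. Equation (36) continues this family to $j=3/2$, that is, to spin three and $\tau_3=3$. A black hole therefore has a singular collinear EEC already in classical gravity, although the single-trace operators responsible for jets have decoupled.

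## IV. Conclusions

We have expressed the connected EEC of a hot conformal fireball through the screening spectrum of the plasma at rest. Equation (2) describes the transition between the light-ray OPE and the hydrodynamic regime that was left open in [10]. On the hydrodynamic side, the angular power spectrum is flat and fixed by thermodynamics. The long-range remainder is the $\chi^{-9}$ tail of Eq. (25).

The bounds in Eq. (10) require only the light-ray algebra. The scaling formula also requires screening, and the tail requires sufficient decay of $F$. We have not proved these properties for a general interacting theory. The free-field results, including the nonzero fermion tail, are independent of them. At strong coupling we have obtained the small-angle law and bounded its coefficient, but we have not evaluated the tail coefficient.

Our results concern the canonical ensemble of a conformal theory. Hadronization, fluctuating initial geometry and fixed total momentum all produce further correlations in a heavy-ion collision. Equations (2) and (15) give the thermal contribution of an ideal conformal fireball, against which those effects can be compared. Since the weights $\alpha_n$ are Euclidean quantities, they offer a route to this contribution that avoids real-time simulation.

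## Appendix

### Wave equations and moments at strong coupling

We first state the result of [19] used in Sec. III B. Let $\mathfrak w=\omega/2\pi T$, $\mathfrak q=|\mathbf q|/2\pi T$ and $\mathfrak f=1-\mathfrak u^2$, with the boundary at $\mathfrak u=0$ and the horizon at $\mathfrak u=1$. The fields obey $Z_\nu''+\mathsf P_\nu Z_\nu'+\mathsf Q_\nu Z_\nu=0$, where

$$
\mathsf P_2=-\frac{1+\mathfrak u^2}{\mathfrak u\mathfrak f},\qquad
\mathsf P_1=\frac{(\mathfrak w^2-\mathfrak q^2\mathfrak f)\mathfrak f+2\mathfrak u^2\mathfrak w^2}{\mathfrak u\mathfrak f(\mathfrak q^2\mathfrak f-\mathfrak w^2)},\qquad
\mathsf Q_2=\mathsf Q_1=\frac{\mathfrak w^2-\mathfrak q^2\mathfrak f}{\mathfrak u\mathfrak f^2},
$$

$$
\mathsf P_0=-\frac{3\mathfrak w^2(1+\mathfrak u^2)+\mathfrak q^2(2\mathfrak u^2-3\mathfrak u^4-3)}{\mathfrak u\mathfrak f\,[3\mathfrak w^2+\mathfrak q^2(\mathfrak u^2-3)]},
$$

$$
\mathsf Q_0=\frac{3\mathfrak w^4+\mathfrak q^4(3-4\mathfrak u^2+\mathfrak u^4)+\mathfrak q^2(4\mathfrak u^2\mathfrak w^2-6\mathfrak w^2-4\mathfrak u^3\mathfrak f)}{\mathfrak u\mathfrak f^2\,[3\mathfrak w^2+\mathfrak q^2(\mathfrak u^2-3)]}.
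$$

For the infalling solution with $Z_\nu(0)=1$, the function $G_\nu$ is $-\pi^2N^2T^4$ times the coefficient of $\mathfrak u^2$, up to real terms. Setting $\mathfrak q^2=\mathfrak w^2+\hat q^2$, $\mathfrak w^2=\lambda\hat q^6$ and $\mathfrak u=x/\hat q^2$, and taking $\hat q\to\infty$, gives Eq. (33).

The channel projectors are built from the transverse and longitudinal projectors $P^T$ and $P^L$. At $q_z=\omega$,

$$
P^T(k,k)=-P^L(k,k)=\frac{q^2}{q^2+\omega^2}\equiv\varkappa.
$$

The sound projector gives $\frac13(2+\frac12+2)\varkappa^2=\frac32\varkappa^2$, and the shear projector gives $-2\varkappa^2$. The three projectors sum to the vacuum one, whose contraction with $k$ vanishes. The tensor projector therefore gives $\frac12\varkappa^2$, which establishes Eq. (32).

To compute the moments, let $y=2\sqrt x$ and $\vartheta=y\partial_y$. Then

$$
\mathcal D_\nu=y^{-2}(-\vartheta^2+\nu^2+y^2),\qquad x^2dx=\frac{y^5dy}{32}.
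$$

It follows that $\mathcal L_\nu\phi^{(0)}_\nu=\psi_\nu/8$, where $\psi_\nu$ is the regular solution of $\mathcal D_\nu\psi_\nu=y^4K_\nu(y)$. Bessel's equation verifies that

$$
\psi_\nu=\left(\tfrac15y^4-e_2y^2\right)K_\nu+\left(-\tfrac1{10}y^4+e_2y^2+e_0\right)\vartheta K_\nu, \tag{A1}
$$

with $e_2=-\frac2{15}(4-\nu^2)$ and $e_0=2(1-\nu^2)e_2$. All the required integrals follow from

$$
\mathcal I_m=\int_0^\infty y^{m-1}K_\nu^2\,dy=\frac{2^{m-3}}{\Gamma(m)}\,\Gamma\!\left(\tfrac m2+\nu\right)\Gamma\!\left(\tfrac m2\right)^2\Gamma\!\left(\tfrac m2-\nu\right),
$$

$$
\int_0^\infty y^{m-1}K_\nu\,\vartheta K_\nu\,dy=-\frac m2\,\mathcal I_m,\qquad
\int_0^\infty y^{m-1}(\vartheta K_\nu)^2\,dy=\left(\frac{m^2}2-\nu^2\right)\mathcal I_m-\mathcal I_{m+2}. \tag{A2}
$$

The inner products in Eq. (36) are then as follows.

| $j$ | Inner product | $\nu=0$ | $\nu=1$ | $\nu=2$ |
|---|---|---|---|---|
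| 1 | $\frac18\int y^5K_\nu^2\,dy$ | $\frac2{15}$ | $\frac15$ | $\frac45$ |
| 2 | $\frac1{128}\int y^5K_\nu\psi_\nu\,dy$ | $\frac{88}{105}$ | $\frac{34}{35}$ | $\frac85$ |
| 3 | $\frac1{2048}\int y^5\psi_\nu^2\,dy$ | $\frac{2058112}{45045}$ | $\frac{35856}{715}$ | $\frac{48384}{715}$ |

Weighting the three channels by $\frac34$, $1$ and $\frac14$ gives Eq. (38).
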